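\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bK}{\mathbf K}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Gv}{G^\vee}
\newcommand{\Tv}{T^\vee}
\newcommand{\Bv}{B^\vee}
\newcommand{\Bm}{B_-^\vee}
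\newcommand{\Uv}{U^\vee}
\newcommand{\Um}{U_-^\vee}
\newcommand{\tv}{\mathfrak t^\vee}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\car}{car}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\pf}[1]{\par\smallskip\noindent\textit{Proof of #1}: }
\newcommand{\done}{\ $\square$\par\medskip}

\title[Tropical critical points of the equivariant superpotential]{Tropicalising every critical point of the equivariant superpotential of a flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we tropicalise all critical points, positive or not, of Rietsch's equivariant superpotential for $G/P$. The Lie type is arbitrary, and so are the Puiseux series chosen as quantum and equivariant parameters. We attach to each critical point a piecewise linear path, made of the Cartan invariants of its rescalings, and prove that the paths which occur, counted with multiplicity, are $|W/W_P|$ explicit trajectories of a flow on weight space. When the equivariant parameter vanishes, all critical points have the same path, which encodes the ideal filling found by Judd for the positive critical point of $SL_n/B$, and we determine their leading terms. Finally we extend Judd's canonical point from weight zero to an arbitrary weight, compute it, and decide when it is integral.
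\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a simply connected semisimple complex group with root system $\Delta$ and Weyl group $W$, and let $P$ be a parabolic subgroup containing a Borel subgroup $B$. Rietsch \cite{R} constructed a Landau-Ginzburg model for $G/P$ inside the Langlands dual group $\Gv$. For each value $q\in\Tv$ of the quantum parameters it consists of a subvariety $Z_q\subset\Gv$, a function $\W_q$ on $Z_q$ and a weight map $\wt:Z_q\to\Tv$. Given also an equivariant parameter $h\in\tv$, one forms the equivariant superpotential
$$\W_{q,h}=\W_q+(h,\log\wt).$$
It has $|W/W_P|$ critical points, counted with multiplicity, and they form the spectrum of the equivariant quantum cohomology of $G/P$ at $(q,h)$. We want to tropicalise them when $q$ and $h$ are defined over the field $\K$ of Puiseux series in $t$.

Judd \cite{J} began this study, for $G=SL_n$, $P=B$, $h=0$ and $q=t^\lambda$ with $\lambda$ dominant. His main theorem \cite[Theorem 5.1]{J} says that exactly one critical point $p_\lambda$ is totally positive, that its valuation lies in the polytope which Berenstein and Kazhdan \cite{BK} attach to the representation $V_\lambda$, and that it has weight zero. He computed the valuation from an expression $\lambda=\sum n_\beta\beta$, called the ideal filling, and showed that $p_\lambda$ is defined over $\C((t))$ exactly when the $n_\beta$ are integers. Judd and Rietsch \cite{JR} later proved existence and uniqueness for every positive Laurent polynomial with $0$ in the interior of its Newton polytope. L\"udenbach \cite{Lu} extended ideal fillings to $GL_n/P$ and related them to Toeplitz matrices; see also \cite{R2}. These descriptions concern only the positive critical point, and only $h=0$, which forces the weight to be zero. We remove both restrictions.

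\begin{example}\label{ex:sl2}
For $G=SL_2$ we have $\W_q=z+q/z$ and $\wt=q/z^2$, and the critical points are given by $z-q/z=h$. Put $\lambda=\val q$ and $\eta=\val h$. If $\eta\ge\lambda/2$ then both critical points have valuation $\lambda/2$, and their weights have valuation $0$. If $\eta<\lambda/2$ then they have valuations $\eta$ and $\lambda-\eta$, and their weights have valuations $\pm(\lambda-2\eta)$.
\end{example}

In higher rank the valuations of toric coordinates are of little use without positivity.

\begin{example}
Let $G=SL_3$ and $h=0$. The lower unitriangular matrix $b$ with $b_{21}=b_{32}=t^k$ and $b_{31}=1$, where $k>0$, is a critical point for some $q$ with $\val q=0$. The polytope is $\{0\}$. However, in the chart of Section~\ref{s:pos} for the word $(1,2,1)$, the first coordinate of $b$ is $t^{-k}$. If we replace $t^k$ by $0$ we get a critical point outside the chart.
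\end{example}

We use instead the Cartan decomposition, which for $SL_n$ is the Smith normal form. Let $\OO\subset\K$ be the valuation ring and $\bK=\Gv(\OO)$. Our tropicalisation of a point $p$ records the double coset $\bK\,t^{-c\rho}p\,t^{c\rho}\,\bK$ for every $c\in\Q$, so it is a path in the dominant chamber.

To describe the answer, let $\lambda=\val q$ and let $\lambda_P$ be the sum of the roots in the unipotent radical of $P$. For $w\in W/W_P$ let $\pi_w$ be the continuous piecewise linear path which equals $w(\lambda-c\lambda_P)$ for $c\ll0$ and has right derivative
\begin{equation}\label{e:flow}
\pi'(c)=-\sum_{\beta\in\Delta(c),\ \pair{\pi(c)}{\beta^\vee}>0}\beta,\qquad\text{where}\quad \Delta(c)=\{\beta\in\Delta:\val\pair h{\beta^\vee}>c\}.
\end{equation}
It is eventually constant, with value $\pi_w(\infty)$. Call $h$ \emph{ordered} if every $\Delta(c)$ is the root system of a standard Levi subgroup. This can always be arranged using the Weyl group, which acts on the critical points. Our main result, proved in a slightly finer form as Theorem~\ref{t:main}, is the following.

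\begin{theorem}\label{t:intro}
For all $G$, $P$, $q$ and $h$, the critical points of $\W_{q,h}$ over $\K$ can be listed with multiplicity as $p_w$, $w\in W/W_P$, so that $\val\wt(p_w)=\pi_w(\infty)$. If $h$ is ordered, the list can be chosen so that moreover
$$t^{-c\rho}\,p_w\,t^{c\rho}\in\bK\,t^{-\pi_w(c)}\,\bK\qquad\text{for all }c\in\Q.$$
\end{theorem}

Under mirror symmetry the characters of $\wt$ become the Seidel elements \cite[Remark 1.3]{C}, so the theorem also gives the valuations of all their eigenvalues on equivariant quantum cohomology.

\begin{example}\label{ex:particles}
In Example~\ref{ex:sl2} the paths are $\pm(\lambda-2c)$, stopped at $c=\min(\eta,\lambda/2)$. For $SL_n$, equation \eqref{e:flow} describes $n$ particles on a line, of which the $i$th and $j$th draw each other together at unit speed until time $\val(h_i-h_j)$. Take $SL_3/B$ with $\lambda=(7,5,0)$, $\val(h_1-h_2)=\frac12$ and $\val(h_2-h_3)=\frac32$. The six weights have valuations
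$$(6,4,2),\quad(6,2,4),\quad(5,5,2),\quad(5,2,5),\quad(1,\tfrac{11}2,\tfrac{11}2),\quad(1,\tfrac{11}2,\tfrac{11}2).$$
\end{example}

Next we return to coordinates. In Theorem~\ref{t:fact} we factorise every critical point with path $\pi_e$, with one factor for each corner of the path. When $h=0$ this applies to all critical points, and the times of the corners are the entries of the ideal filling. In that case Theorem~\ref{t:lead} identifies the leading terms of the factors, with multiplicities, as the critical points for a tower of smaller flag varieties. We do not compute leading coefficients for $h\ne0$.

Finally, let $P=B$. Then $h$ is a Lagrange multiplier for the restriction of $\W_{t^\lambda}$ to a fibre $\wt^{-1}(t^\mu)$. It follows from \cite{JR} that this restriction has a unique positive critical point $p_{\lambda,\mu}$, and Judd's point is $p_{\lambda,0}$. In Theorem~\ref{t:pos} we compute the valuation of $p_{\lambda,\mu}$ from an explicit expression $\lambda-\mu=\sum n_\beta\beta$, and in Section~\ref{s:int} we show that $p_{\lambda,\mu}$ is integral exactly when the $n_\beta$ are.

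Several ideas below have precedents. For toric varieties, Gonz\'alez and Woodward \cite{GW} organise the valuations of critical points by moving the polarisation in the canonical direction. Lemma~\ref{l:local} is an affine version of the argument which finds the Bruhat cells meeting the centraliser of a principal nilpotent, familiar from Peterson's theory (see \cite{R}). Lemma~\ref{l:count} is an elementary form of the connectedness of the Berkovich line. Theorem~\ref{t:lead} is a mirror counterpart of the filtration of $QH^*(G/B)$ due to Leung and Li \cite{LL}.

\section{Background and Notation}

Let $\Lambda$ be the weight lattice of $G$, and let $\alpha_i$, $i\in I$, be the simple roots. The support of $\sum m_i\alpha_i$ is $\{i:m_i\ne0\}$. A subset $J\subset I$ has a root system $\Delta_J$, a Weyl group $W_J$ with longest element $w_J$, and a half sum of positive roots $\rho_J$. Put $w_0=w_I$ and $\rho=\rho_I$. We call $\nu\in\Lambda_\R$ \emph{$J$-dominant} if $\pair\nu{\alpha_i^\vee}\ge0$ for $i\in J$, and then we write
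$$J_\nu=\{i\in J:\pair\nu{\alpha_i^\vee}=0\}.$$
For $v\in W$ let $\Inv(v)=\{\beta\in\Delta^+:v\beta<0\}$. The sum of this set is $\rho-v^{-1}\rho$, and $\Inv(w_{J'}w_J)=\Delta_{J'}^+\setminus\Delta_J$ for $J\subset J'$. Let $I_P\subset I$ correspond to the Levi subgroup of $P$, and put $W_P=W_{I_P}$ and $w^P=w_0w_{I_P}$. Thus $\lambda_P=2\rho-2\rho_{I_P}$.

The group $\Gv$ is adjoint, and its maximal torus $\Tv$ has cocharacter lattice $\Lambda$. Let $\Bv,\Bm$ be the opposite Borel subgroups and $\Uv,\Um$ their unipotent radicals. Choose Chevalley generators $e_i,f_i$, and put $\x_i(a)=\exp(ae_i)$, $\y_i(a)=\exp(af_i)$ and $\bar s_i=\x_i(-1)\y_i(1)\x_i(-1)$. Multiplying along a reduced word gives a representative $\bar v$ of each $v\in W$. Let $L_J\subset\Gv$ be the standard Levi subgroup and $\pr_J:\Bm\to\Bm\cap L_J$ the projection. Let $\chi$ and $\chi_i^-$ be the additive characters of $\Uv$ and $\Um$ with $\chi(\x_j(a))=a$ and $\chi_i^-(\y_j(a))=\delta_{ij}a$. Fix an invariant form on $\mathfrak g^\vee$ for which the numbers $\kappa_i=1/(e_i,f_i)$ are positive, and put
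$$F_J=\sum_{i\in J}\kappa_if_i,\qquad F=F_I.$$

Let $T_P\subset\Tv$ be the centre of $L_{I_P}$. For $q\in T_P$ define
$$Z_q=\Bm\cap\Uv\bar w^Pq^{-1}\Uv,\qquad \W_q(u_1\bar w^Pq^{-1}u_2)=\chi(u_1)+\chi(u_2),\qquad \wt(b)=\pr_\emptyset(b)^{-1}.$$
This is the model of \cite{R}, written in the conventions of \cite{J}, except that Judd composes our $\wt$ with $w_0$. Although $\W_{q,h}$ is multivalued, its differential is algebraic. Let $\Y\to T_P\times\tv$ be the relative critical scheme, whose fibre over $(q,h)$ is the zero scheme of $d\W_{q,h}$ on $Z_q$. The multiplicity of a critical point is its length in this fibre.

\begin{theorem}[Peterson, Rietsch \cite{R}, Chow {\cite[Theorem 1.2(4)]{C}}]\label{t:free}
The coordinate ring of $\Y$ is the equivariant quantum cohomology ring of $G/P$ with the quantum parameters inverted. In particular it is free of rank $|W/W_P|$ over the coordinate ring of $T_P\times\tv$.
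\end{theorem}

We will only use the second sentence. Part (a) of the next lemma is also due to Rietsch \cite{R}; we include the argument to fix the signs.

\begin{lemma}\label{l:crit}
\textup{(a)} The critical scheme of $\W_{q,h}$ is the intersection of $\Uv\bar w^Pq^{-1}\Uv$ with the centraliser of $F+h$ in $\Bm$.

\textup{(b)} If $b=y\wt(b)^{-1}\in\Bm$ centralises $F+h$, then $\chi_i^-(y)\pair h{\alpha_i^\vee}=\kappa_i\big(1-\alpha_i^\vee(\wt b)\big)$.

\textup{(c)} Conjugation by $\x_i(a)$, where $a=-\pair h{\alpha_i^\vee}/\kappa_i$, is an isomorphism from the critical scheme of $\W_{q,h}$ to that of $\W_{q,s_ih}$. It acts on weights by $s_i$.
\end{lemma}
\pf{Lemma \ref{l:crit}} Under right translation the tangent spaces at $b$ to the double coset and to $\Bm$ are $\mathfrak u^\vee+\Ad_b\mathfrak u^\vee$ and $\mathfrak b_-^\vee$. They span $\mathfrak g^\vee$. The point $b$ is critical when the functionals $d\W_q$ on the first space and $(h,\cdot)$ on the second agree on the intersection, that is, when they have a common extension. Restriction to $\mathfrak u^\vee$ and $\mathfrak b^\vee_-$ shows that this can only be $(F+h,\cdot)$. The remaining condition is $\Ad_b^{-1}(F+h)\in F+\mathfrak b^\vee$. Since the left side lies in $h+\mathfrak u_-^\vee$, it says that $b$ centralises $F+h$. This works for points over any ring and proves (a). Comparing coefficients of $f_i$ gives (b).

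For (c), a direct calculation gives $\Ad_{\x_i(a)}(F+h)=F+s_ih$. Let $b\in\Bm$ centralise $F+h$. If $a=0$ then $s_i$ fixes $\wt(b)$ by (b). Otherwise (b) gives $\pr_{\{i\}}(b)=\y_i(-1/a)\wt(b)^{-1}\y_i(1/a)$. We have $\x_i(a)\y_i(-1/a)\in\y_i(1/a)\bar s_i\Tv$, and $\x_i(a)$ normalises the kernel of $\pr_{\{i\}}$. Hence the conjugate of $b$ lies in $\Bm$ and has weight $s_i\wt(b)$. Thus conjugation identifies the two centralisers, which are reduced, and it preserves the double coset.\done

Now let $\K=\bigcup_n\C((t^{1/n}))$, with $\val(0)=\infty$, valuation ring $\OO$ and maximal ideal $\mm$. Reduction always means reduction modulo $\mm$. Let $\K_{>0}$ be the set of series with positive real leading coefficient. For $q\in\Tv(\K)$ define $\val q\in\Lambda_\Q$ by $q\in t^{\val q}\,\Tv(\OO)$. Put $\bK_J=L_J(\OO)$ and let $\bK_J^+$ be the kernel of reduction on $\bK_J$. We omit the subscript when $J=I$.

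For $c\in\Q$ write $g^{[c]}=t^{-c\rho}g\,t^{c\rho}$. Then
\begin{equation}\label{e:rescale}
\x_i(a)^{[c]}=\x_i(t^{-c}a),\qquad \y_i(a)^{[c]}=\y_i(t^ca),\qquad \bar v^{[c]}=\bar v\,t^{c(\rho-v^{-1}\rho)}.
\end{equation}
The \emph{Cartan invariant} $\car_J(g)$ of $g\in L_J(\K)$ is the unique $J$-dominant $\nu\in\Lambda_\Q$ with $g\in\bK_Jt^{-\nu}\bK_J$. If $V$ is the irreducible $L_J$-module with highest weight $\omega$, then
\begin{equation}\label{e:car}
\pair{\car_J(g)}{\omega}=-\min\{\val(a):a\text{ is a matrix entry of }g\text{ on }V\}.
\end{equation}
Using a weight basis, we see that $c\mapsto\car_J(g^{[c]})$ extends to a continuous piecewise linear function on $\R$ with finitely many corners, all at rational times.

\section{Paths associated to $\lambda$ and $h$}

Let $h\in\tv(\K)$ and put $\eta_i=\val\pair h{\alpha_i^\vee}$ and $I(c)=\{i:\eta_i>c\}$. Then $h$ is ordered exactly when $\Delta(c)=\Delta_{I(c)}$ for all $c$, that is, when $\val\pair h{\beta^\vee}=\min_{i\in\supp\beta}\eta_i$ for every root $\beta$. Every $h$ has an ordered $W$-conjugate. Indeed, order $\C=\R^2$ lexicographically, order the $\Q$-vector space $\K$ by leading coefficients, and move $h$ so that all $\pair h{\alpha_i^\vee}\ge0$. Then no cancellation occurs in $\pair h{\beta^\vee}$. Equation \eqref{e:flow} is compatible with the action of $W$ on $h$ and $\pi$, so in this section we assume that $h$ is ordered.

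Let $\lambda\in\Lambda_\R$ be fixed by $W_P$. On an interval where $I(c)=J$ is constant, \eqref{e:flow} is $W_J$-equivariant, and the velocity at a $J$-dominant point $\nu$ is $-(2\rho_J-2\rho_{J_\nu})$. Now
\begin{equation}\label{e:speed}
\pair{2\rho_J-2\rho_{J_\nu}}{\alpha_i^\vee}\quad\text{is}\quad
\begin{cases}
0&\text{if }i\in J_\nu,\\
\text{at least $2$, and weakly increasing in }J_\nu,&\text{if }i\in J\setminus J_\nu,\\
\text{at most }0&\text{if }i\notin J.
\end{cases}
\end{equation}
So the path stays $J$-dominant, and runs straight until it meets a new wall, on which it then remains. It follows that $\pi_w$ exists, is unique, and has finitely many corners, at rational times if $\lambda$ is rational. It comes to rest at a point fixed by $W_{I(c)}$ for $c\gg0$.

We call $\pi_w$ and $\pi_{w'}$ \emph{equivalent} if $\pi_{w'}(c)\in W_{I(c)}\pi_w(c)$ for all $c$. The next lemma says that paths can merge, but cannot separate, as $\lambda$ moves in the direction $-\lambda_P$.

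\begin{lemma}\label{l:merge}
For $r\in\R$ let $\pi_w^r$ be the path associated to $\lambda+r\lambda_P$ and $h$. Then $\pi^r_w(c)$ is continuous in $r$. If $\pi_w^r$ and $\pi_{w'}^r$ are equivalent and $r'\le r$, then so are $\pi_w^{r'}$ and $\pi_{w'}^{r'}$.
\end{lemma}
\pf{Lemma \ref{l:merge}} Use a $W$-invariant inner product. For two solutions $\pi,\tilde\pi$ of \eqref{e:flow}, the right derivative of $|\pi-\tilde\pi|^2$ is
$$-\sum_{\beta\in\Delta(c)}\big(\sgn(\pi,\beta)-\sgn(\tilde\pi,\beta)\big)(\pi-\tilde\pi,\beta)\le0.$$
This proves continuity.

Choose representatives $w,w'\in W$, and let $C_w(c)$ be the closed chamber of $\Delta(c)$ containing $w\rho$. We claim that $\pi_w^{r'}(c)$ and $\pi_w^r(c)-\pi_w^{r'}(c)$ both lie in $C_w(c)$. This holds for $c\ll0$, and $C_w(c)$ grows with $c$. So it suffices to propagate the claim along an interval where $I(c)=J$, and there we may take the chamber to be the $J$-dominant one. If $\nu$ and $\tilde\nu-\nu$ are $J$-dominant then $J_{\tilde\nu}\subset J_\nu$. If also $\pair{\tilde\nu-\nu}{\alpha_i^\vee}=0$ for some $i\in J$, then $i$ lies in both of these sets or in neither, and \eqref{e:speed} shows that this coordinate of $\tilde\nu-\nu$ has non-negative derivative. The claim follows.

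Let $u_c\in W_{I(c)}$ carry $C_w(c)$ to $C_{w'}(c)$. Equivalence means that $\pi_{w'}(c)=u_c\pi_w(c)$ for all $c$. This identity holds for $c\ll0$ and persists while $I(c)$ is constant. So it holds everywhere if and only if, at each jump $\eta$ of $I(c)$, the element $u_{\eta-}^{-1}u_\eta\in W_{I(\eta-)}$ fixes $\pi_w(\eta)$. By the claim, $\pi_w^r(\eta)$ is a sum of two vectors of $C_w(\eta-)$, one of which is $\pi_w^{r'}(\eta)$. An element of $W_{I(\eta-)}$ which fixes such a sum fixes both summands.\done

\subsection*{The principal path}
Let $\pi=\pi_e$. By \eqref{e:speed} it is dominant at all times. Let $A(c)$ be the set of roots in the sum \eqref{e:flow}. Then
$$A(c)=\Inv(v(c)),\qquad\text{where}\quad v(c)=w_Jw_{J_{\pi(c)}}\quad\text{and}\quad J=I(c).$$
A coordinate $\pair\pi{\alpha_i^\vee}$ which vanishes stays zero for as long as $i\in I(c)$. Hence $A(c)$ decreases, from $\Delta^+\setminus\Delta_{I_P}$ to $\emptyset$.

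\begin{defn}\label{d:filling}
For $\beta\in\Delta^+\setminus\Delta_{I_P}$ let $n_\beta=\min\{c:\beta\notin A(c)\}$. We call $(n_\beta)$ the \emph{filling}. Let $c_1<\dots<c_m$ be its distinct entries, and put $v_0=w^P$, $v_j=v(c_j)$ and $z_j=v_jv_{j-1}^{-1}$.
\end{defn}

The sets $\Inv(v_j)$ are nested and $v_m=e$, so $v_j^{-1}=z_m\cdots z_{j+1}$ with the lengths adding. Also
\begin{equation}\label{e:filling}
\pi(c)=\lambda-\sum_\beta\min(c,n_\beta)\beta,\qquad \lambda-\pi(\infty)=\sum_\beta n_\beta\beta.
\end{equation}

When $h=0$ the sets $J_j=I_{\pi(c_j)}$ form a chain $I_P=J_0\subsetneq J_1\subsetneq\dots\subsetneq J_m=I$, and $n_\beta$ is the largest of the $n_{\alpha_i}$ with $i\in\supp\beta\setminus I_P$. So for $SL_n/B$ and dominant $\lambda$ we recover the ideal filling and the chain of parabolic subgroups in \cite[Section 6]{J}.

\section{Critical points of $\W_{q,h}$}

Let $q\in T_P(\K)$ and $\lambda=\val q$. For ordered $h$, define the \emph{path} of a critical point $p$ by
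$$\nu_p(c)=\car_{I(c)}\big(\pr_{I(c)}(p^{[c]})\big).$$

\begin{theorem}\label{t:main}
Let $h$ be ordered. The critical points of $\W_{q,h}$ over $\K$ can be listed with multiplicity as $p_w$, $w\in W/W_P$, so that for all $c\in\Q$
\begin{equation}\label{e:main}
\nu_{p_w}(c)\in W_{I(c)}\pi_w(c),\qquad p_w^{[c]}\in\bK t^{-\pi_w(c)}\bK,\qquad \val\wt(p_w)=\pi_w(\infty).
\end{equation}
\end{theorem}

Together with Lemma~\ref{l:crit}(c) this gives Theorem~\ref{t:intro}. We first show that each critical point satisfies \eqref{e:main} for some $w$, and then we count.

\subsection*{The shape of the path}
Let $p$ be a critical point. By Lemma~\ref{l:crit}(a), the element $\pr_J(p^{[c]})$ centralises $F_J+t^{-c}h$ for every $J$ and $c$.

\begin{lemma}\label{l:levi}
Let $J\subset J'$ and suppose that $\val\pair h{\beta^\vee}\le c$ for all $\beta\in\Delta_{J'}\setminus\Delta_J$. Then some $k\in\bK_{J'}$ conjugates $F_{J'}+t^{-c}h$ to $F_J+t^{-c}h$ and $\pr_{J'}(p^{[c]})$ to $\pr_J(p^{[c]})$. If the inequalities are strict, we may take $k\in\bK_{J'}^+$.
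\end{lemma}
\pf{Lemma \ref{l:levi}} Let $N$ be the kernel of $\pr_J$ on $\Bm\cap L_{J'}$, with Lie algebra $\mathfrak n$. Consider $F_J+t^{-c}h+\xi$ with $\xi\in\mathfrak n(\OO)$, and let $af_\beta$ be a root component of $\xi$, of weight $-\beta^\vee$ with $\beta^\vee$ of least height. The scalar $a'=-a/\pair{t^{-c}h}{\beta^\vee}$ lies in $\OO$, and in $\mm$ in the strict case. Conjugation by $\exp(a'f_\beta)$ removes this component and adds only terms of $\mathfrak n(\OO)$ of greater height. Repeating, we obtain $k\in N(\OO)$ with the first property.

Now $k\pr_{J'}(p^{[c]})k^{-1}=n\pr_J(p^{[c]})$ for some $n\in N(\K)$, and $n$ centralises $F_J+t^{-c}h$. The adjoint action of the latter on $\mathfrak n$ is triangular with non-zero diagonal, so $\log n=0$.\done

\begin{lemma}\label{l:local}
Let $c\in\Q$, $J=I(c)$, $\nu=\nu_p(c)$ and $v=w_Jw_{J_\nu}$. For all small enough rational $\epsilon>0$,
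$$\nu_p(c+\epsilon)=\nu-\epsilon(2\rho_J-2\rho_{J_\nu})\qquad\text{and}\qquad\pr_J(p^{[c+\epsilon]})\in\bK_J^+\,\Tv(\C)\,\bar v\,t^{-\nu_p(c+\epsilon)}\,\bK_J^+.$$
\end{lemma}
\pf{Lemma \ref{l:local}} Put $g=\pr_J(p^{[c]})$. Subtract from $F_J+t^{-c}h$ its component in the centre of $\mathfrak l_J$. As $\eta_i>c$ for $i\in J$, the result is an element $\xi\in\mathfrak l_J(\OO)$ which reduces to $F_J$ and is centralised by $g$.

Let $\mathcal I\subset\bK_J$ be the preimage of $\Bm\cap L_J$. By the Iwahori-Bruhat decomposition over a suitable $\C((t^{1/n}))$ we can write
$$g=k_1\,\bar u\,t^{-\theta}\,k_2,\qquad k_1,k_2\in\mathcal I,\quad u\in W_J,\quad\theta\in\Lambda_\Q.$$
Then $\bar ut^{-\theta}$ conjugates $\xi_2=\Ad_{k_2}\xi$ to $\xi_1=\Ad_{k_1}^{-1}\xi$. For $\beta\in\Delta_J$ let $o_s(\beta)$ be the valuation of the component of $\xi_s$ of weight $\beta^\vee$. We get
$$o_1(u\beta)=o_2(\beta)-\pair\theta{\beta^\vee}.$$
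Each $\xi_s$ reduces to a conjugate of $F_J$ under $\Bm\cap L_J$. So $o_s\ge0$ everywhere, $o_s(\beta)>0$ for $\beta>0$, and $o_s(-\alpha_i)=0$ for $i\in J$.

Taking $\beta=-\alpha_i$ gives $\pair\theta{\alpha_i^\vee}=o_1(-u\alpha_i)$. Hence $\theta$ is $J$-dominant, so that $\theta=\nu$, and $u\alpha_i>0$ for $i\in J_\nu$. Taking $\beta=-u^{-1}\alpha_i$ gives $\pair{u\nu}{\alpha_i^\vee}\le0$ for $i\in J$. Therefore $u$ is the shortest element of $w_JW_{J_\nu}$, which is $v$.

An element $k\in\mathcal I$ is a product of elements of $\Um\cap\bK_J$, $\Tv(\OO)$ and $\Uv\cap\bK_J^+$, so $k^{[\epsilon]}\in\Tv(\C)\bK_J^+$ for small $\epsilon>0$. By \eqref{e:rescale} we have $(\bar vt^{-\nu})^{[\epsilon]}=\bar vt^{-\nu'}$ with $\nu'=\nu-\epsilon(2\rho_J-2\rho_{J_\nu})$. By \eqref{e:speed}, $\nu'$ is $J$-dominant for small $\epsilon$.\done

Lemma~\ref{l:local} shows that $\nu_p$ solves \eqref{e:flow} on each interval where $I(c)$ is constant. At a jump $\eta$, Lemma~\ref{l:levi} shows that $\nu_p(\eta)\in W_{I(\eta-)}\nu_p(\eta-)$. Working backwards from the last interval, we can therefore translate $\nu_p$ by an element of $W_{I(c)}$ on each interval so as to get a continuous solution. Write $p=u_1\bar w^Pq^{-1}u_2$. For $c\ll0$ both $u_1^{[c]}$ and $u_2^{[c]}$ lie in $\bK$, so $\nu_p(c)=\lambda-c\lambda_P$ by \eqref{e:rescale}. Hence the continuous solution is one of the $\pi_w$.

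This gives the first statement of \eqref{e:main}, and Lemma~\ref{l:levi} with $J'=I$ gives the second. For $c\gg0$ we have $p^{[c]}\in\Um(\OO)\wt(p)^{-1}$, so $\val\wt(p)\in W_{I(c)}\pi_w(\infty)=\{\pi_w(\infty)\}$. This gives the third.

\subsection*{Conservation of number}
Call a function on the $\K$-points of an affine $\K$-scheme \emph{tropical} if it is a rational multiple of
$$\min_j\val\varphi_j-\min_k\val\varphi'_k,$$
where $(\varphi_j)$ and $(\varphi'_k)$ are finite families of regular functions, each without common zeros. Tropical functions form a $\Q$-vector space which contains the constants and is closed under $\min$ and $\max$.

\begin{lemma}\label{l:count}
Let $g\in\K[z]$, let $\gamma:\{g\ne0\}\to T_P\times\tv$ be a morphism over $\K$, and for $r,M\in\Q$ put
$$D=\{z\in\K:\val z\ge r,\ \val g(z)\le M\}.$$
Let $\phi$ be a tropical function on $\Y$, and suppose that over $\gamma(D)$ it takes no value in some non-empty interval $(a,a')$. Then the number of points over $\gamma(z)$ with $\phi\le a$, counted with multiplicity, is the same for all $z\in D$.
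\end{lemma}
\pf{Lemma \ref{l:count}} We may assume $a,a'\in\Q$. Let $\Sigma(z)$ be the sum, with multiplicity, of the values of $\min(a',\max(a,\phi))$ on the fibre over $\gamma(z)$. It takes finitely many values on $D$, and we must show that it is constant there.

First, $\Sigma$ is tropical on $\{g\ne0\}$. Indeed, by Theorem~\ref{t:free} we can take the norm of $\sum_j\varphi_jY_j$, where the $\varphi_j$ are functions on $\Y$ and the $Y_j$ are indeterminates. By Gauss's lemma, the sum of $\min_j\val\varphi_j$ over a fibre is the least valuation of a coefficient of this norm. So $\Sigma$ is built from the valuations of finitely many polynomials $\varphi\in\K[z]$, among which we include $g$.

Let $z_0\in D$ and expand $\varphi=\sum_kb_k(z-z_0)^k$. For all but finitely many $\zeta\in\C$, each of our polynomials satisfies
$$\val\varphi(z_0+\zeta t^s)=\min_k(\val b_k+ks)\qquad\text{for all }s\in\Q.$$
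The case $\varphi=g$ shows that $z_0+\zeta t^s\in D$ for $s\ge r$. On this range $\Sigma(z_0+\zeta t^s)$ is a continuous piecewise linear function of $s$ with finitely many values, so it is constant. For large $s$ it equals $\Sigma(z_0)$. For $s=r$ it does not depend on $z_0$, because $\min_k(\val b_k+kr)$ is the least valuation of $\varphi$ on the disc $\val z\ge r$.\done

\subsection*{Multiplicities}
Let $E$ be the set of finite $\eta_i$. Keeping the sets $I(c)$, $c\in E$, fixed, consider on all of $\Y$ the function
$$\Psi(p)=\big(\car_{I(c)}(\pr_{I(c)}(p^{[c]}))\big)_{c\in E}.$$
Its coordinates are tropical by \eqref{e:car}. Let $\Psi_w$ be the tuple of $I(c)$-dominant conjugates of $\pi_w(c)$ under $W_{I(c)}$, for $c\in E$. It determines $\pi_w$ up to equivalence. Call $(q,h)$ \emph{good} if the values of $\Psi$ on the fibre, with multiplicity, are the $\Psi_w$ for $w\in W/W_P$. It remains to prove that every pair is good.

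\smallskip\noindent\emph{Step 1: if $h$ is regular, then $(q',h)$ is good whenever $\lambda'=\val q'$ equals $\lambda+r\lambda_P$ with $r$ large enough.} For $u\in W$ put
$$h(z)=(1-z)h+z\,uh,\qquad g(z)=\prod_{\beta>0}\pair{h(z)}{\beta^\vee},\qquad D=\{\val z\ge0,\ \val g(z)\le\val g(0)\}.$$
Then $0,1\in D$, and the numbers $\val\pair{h(z)}{\beta^\vee}$ for $z\in D$ lie in a bounded interval $[-c_*,c_*]$. If $\lambda'$ is dominant, a path for $\lambda'$ and $h(z)$ equals $w(\lambda'-c\lambda_P)$ until time $-c_*$, has bounded speed, and is constant after time $c_*$. Use the norm $\|\nu\|=\max_\beta|\pair\nu{\beta^\vee}|$. By the first part of the proof and Lemma~\ref{l:crit}(c), at any critical point over $(q',h(z))$ the vector $\val\wt$ is within distance $C$ of $W\lambda'$, where $C>0$ is independent of $q'$, $z$ and $u$.

For large $r$ the $|W/W_P|$ points $w\lambda'$ are more than $3C$ apart. Let $m_w(h(z))$ be the number of critical points with $\|\val\wt-w\lambda'\|\le C$. Lemma~\ref{l:count} gives $m_w(h)=m_w(uh)$, and Lemma~\ref{l:crit}(c) gives $m_w(h)=m_{uw}(uh)$. So all $m_w(h)$ are equal. Their sum is $|W/W_P|$, hence each is $1$. The point counted by $m_w(h)$ must have the path $\pi_w$.

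\smallskip\noindent\emph{Step 2: if $h$ is regular, then $(q,h)$ is good.} Put $\gamma(z)=(qz^{\lambda_P},h)$. Suppose that some $\gamma(z)$ is not good, and let $r_*$ be the supremum of $\val z$ over such $z$. It is finite by Step 1. Let $\Psi_w^r$ be the tuple attached to $\pi_w^r$. Enclose the distinct points among the $\Psi_w^{r_*}$ in the interiors of disjoint closed balls with rational centres, for the maximum norm. By Lemma~\ref{l:merge} there are rationals $r_1<r_*<r_2$ such that each $\Psi_w^r$ stays in its ball for $r\in[r_1,r_2]$.

Apply Lemma~\ref{l:count} with $g=z$. The number of points with $\Psi$ in a given ball is constant on the annulus $r_1\le\val z\le r_2$. As $\gamma(z)$ is good for $\val z=r_2$, it is the number of $w$ with $\Psi_w^{r_*}$ in that ball. For $r\in[r_1,r_*]$ these $w$ share a single value $\Psi_w^r$, by Lemma~\ref{l:merge}. So $\gamma(z)$ is good whenever $\val z\ge r_1$, a contradiction.

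\smallskip\noindent\emph{Step 3: arbitrary ordered $h$.} Choose a rational $r$ larger than all elements of $E$, and put $\gamma(z)=(q,h+z\rho)$ on the disc $\val z\ge r$. For $z\ne0$ the element $h+z\rho$ is regular and ordered, and its paths agree with those of $h$ up to time $r$. So over the whole disc $\Psi$ takes values in the finite set $\{\Psi_w\}$, and by Step 2 it has the required multiplicities for $z\ne0$. By Lemma~\ref{l:count} it has them for $z=0$ too. This proves Theorem~\ref{t:main}.\done

\section{Coordinates of the principal critical points}

Let $h$ be ordered. We call a critical point \emph{principal} if $\nu_p=\pi_e$. By Theorem~\ref{t:main} such points exist, and when $h=0$ every critical point is principal.

In the flag variety $\Gv/\Bv$ let $\B_v$ and $\B^v$ be the orbits of the point $\bar v\Bv$ under $\Bv$ and $\Bm$. They meet only in that point. Put $U^v=\Uv\cap\Bm\bar v\Bm$, and note that
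\begin{equation}\label{e:gauss}
U^{v^{-1}}\bar v\subset\Bm\,(\Uv\cap\bar v^{-1}\Um\bar v).
\end{equation}
We need the following standard fact.

\begin{lemma}\label{l:peel}
Let $v'=zv$ with $l(v')=l(v)-l(z)$. The action map $U^z\times\B^v\to\B^{v'}$ is an open immersion, and its image contains $\B_v\cap\B^{v'}$.
\end{lemma}
\pf{Lemma \ref{l:peel}} Since $l(v'w_0)=l(z)+l(vw_0)$, the map $\Bm\bar z\Bm\times^{\Bm}\B^v\to\B^{v'}$ is an isomorphism. The product $U^z\times\B^v$ is the open part where the first factor lies in $\Uv\Bm$. If $g$ carries a point of $\B^v$ into $\B_v$, then $g\in\Bv(\bar v\Bv\bar v^{-1})\Bm=\Uv\Bm$.\done

Taking $v=w^P$ and $v'=e$, we see that each $b\in Z_q$ is uniquely of the form
$$b=x\,\bar w^Pq^{-1}u,\qquad x=x(b)\in U^{(w^P)^{-1}},\quad u\in\Uv.$$
By \eqref{e:gauss} this identifies $Z_q$ with $U^{(w^P)^{-1}}$. The lemma also shows that, with the $z_j$ of Definition~\ref{d:filling}, multiplication $U^{z_m}\times\dots\times U^{z_1}\to U^{(w^P)^{-1}}$ is an open immersion. This open set is our replacement for a toric chart.

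\begin{theorem}\label{t:fact}
If $p$ is a principal critical point, then $x(p)=x_m\cdots x_1$ with $x_j^{[c_j]}\in U^{z_j}(\OO)$ for each $j$.
\end{theorem}
\pf{Theorem \ref{t:fact}} Let $\F(c)$ be the reduction of the flag $t^{-c\rho}p\Bv=p^{[c]}\Bv$. For $c\in\Q$ and small $\epsilon>0$, Lemma~\ref{l:local} and the strict case of Lemma~\ref{l:levi} give
$$p^{[c+\epsilon]}\in\bK^+\,\Tv(\C)\,\overline{v(c)}\,t^{-\nu}\,\bK^+,\qquad\nu=\pi_e(c+\epsilon).$$
Since $\nu$ is dominant, conjugation by $t^{-\nu}$ maps $\Um\cap\bK^+$ into itself. Hence $\F(c+\epsilon)=\overline{v(c)}\Bv$.

Embed the flag variety equivariantly in a projective space, and decompose a vector representing $p\Bv$ as $\sum\xi_k$, where $\rho$ acts on $\xi_k$ by $k$. Then $\F(c)$ is represented by the sum of the leading terms of those $\xi_k$ for which $\val\xi_k-ck$ is least. So $\F$ is locally constant away from finitely many rational times, and $\F(c-)$ and $\F(c+)$ are the limits of $s^\rho\F(c)$ as $s\to0$ and $s\to\infty$. We conclude that
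$$\F(c_j)\in\B_{v_{j-1}}\cap\B^{v_j}.$$

Suppose that we have found $x_m,\dots,x_{j+1}$ as in the theorem, such that $\F_j=(x_m\cdots x_{j+1})^{-1}p\Bv$ lies in $\B^{v_j}(\K)$. For $j=m$ this just says $p\Bv\in\B^e(\K)$. If $k>j$ then $x_k^{[c_j]}\in\bK^+$, so $t^{-c_j\rho}\F_j$ reduces to $\F(c_j)$. It is therefore an $\OO$-point of $\B^{v_j}$, and by Lemma~\ref{l:peel} it comes from an $\OO$-point of $U^{z_j}\times\B^{v_{j-1}}$. This provides $x_j$ and $\F_{j-1}$. At the end $\F_0$ lies in both $\B^{v_0}$ and $\B_{v_0}$, so $p\Bv=x_m\cdots x_1\bar w^P\Bv$.\done

\subsection*{Leading terms when $h=0$}
Let $h=0$, and let $P=P_0\subset\dots\subset P_m=G$ be the parabolic subgroups with $I_{P_j}=J_j$. Put $\sigma_j=w_{J_j}w_{J_{j-1}}$, so that $\bar v_{j-1}=\bar v_j\bar\sigma_j$. Conjugation by $\bar v_j$ sends each $\x_i(a)$ with $i\in J_j$ to some $\x_{i'}(a)$. It therefore identifies $U^{\sigma_j^{-1}}$ with $U^{z_j}$, compatibly with $\chi$ and with rescaling. We use the coordinates
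$$X_j=\bar v_j^{-1}x_j^{[c_j]}\bar v_j\in U^{\sigma_j^{-1}},$$
and define $\tau_j\in\Tv$ by $X_j\bar\sigma_j\in\Um\tau_j\Uv$. The variety $U^{\sigma_j^{-1}}$ is the domain of the superpotential of $P_j/P_{j-1}$. Let $\bar q$ be the reduction of $t^{-\lambda}q$. Let $\mathcal C\subset\prod_jU^{\sigma_j^{-1}}$ be the complex scheme on which, for every $j$, the point $X_j$ is critical for the superpotential of $P_j/P_{j-1}$ with quantum parameters
\begin{equation}\label{e:param}
\alpha_i^\vee(\bar q\,\tau_1^{-1}\cdots\tau_{j-1}^{-1}),\qquad i\in J_j\setminus J_{j-1}.
\end{equation}

\begin{theorem}\label{t:lead}
Reduction of $(X_1,\dots,X_m)$ maps the critical points of $\W_q$ onto $\mathcal C$, and the total multiplicity above a point of $\mathcal C$ is the length of that point. Every critical point satisfies $\wt(p)=1$ and $\val\W_q(p)\ge c_1$, and $c_1\ge0$ if $\lambda$ is dominant.
\end{theorem}

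\begin{cor}\label{c:morse}
For $SL_n/B$, if the numbers $n_{\alpha_i}$ are distinct, then $\W_q$ has $n!$ distinct non-degenerate critical points.
\end{cor}
\pf{Corollary \ref{c:morse}} Each $P_j/P_{j-1}$ is a Grassmannian, whose quantum cohomology is reduced for any non-zero parameter \cite{R1}. So $\mathcal C$ is reduced.\done

\pf{Theorem \ref{t:lead}} We compute in the simply connected cover of $\Gv$. Let $\xi_i$ be a highest weight vector of its $i$th fundamental module, and $\xi_i^*$ the dual coordinate. On the big cell put $R_i(g)=\xi_i^*(gf_i\xi_i)/\xi_i^*(g\xi_i)$. Then $R_i(bg\tau)=\alpha_i^\vee(\tau)^{-1}R_i(g)$ for $b\in\Bm$ and $\tau\in\Tv$, and $\sum_iR_i=\chi$ on $\Uv$. By \eqref{e:gauss},
\begin{equation}\label{e:W}
\W_q=\chi(x)-\sum_{i\notin I_P}\alpha_i^\vee(q)\,R_i(x\bar w^P).
\end{equation}

Put $\delta_j=2\rho_{J_j}-2\rho_{J_{j-1}}$, so that $\lambda=\sum c_j\delta_j$ by \eqref{e:filling}. Put $g_j=X_j\bar\sigma_j$ and $H_j=g_j^{[-c_j]}\cdots g_1^{[-c_1]}$. Since $t^{c_j\delta_j}$ is central in $L_{J_{j-1}}$, equation \eqref{e:rescale} gives
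$$x\bar w^P=(x_m\cdots x_{j+1}\bar v_j)\,H_j\,t^{c_1\delta_1+\dots+c_j\delta_j}.$$
Let $i\in J_j\setminus J_{j-1}$. By \eqref{e:gauss}, the bracket is an element of $\Bm$ times an element of the unipotent radical of $L_{J_j}\Bv$. That radical acts trivially on the $L_{J_j}$-module generated by $\xi_i$, so the bracket does not affect $R_i$. As $\pair{\delta_k}{\alpha_i^\vee}=0$ for $k>j$, we obtain
$$\alpha_i^\vee(q)\,R_i(x\bar w^P)=t^{c_j}\,\alpha_i^\vee(t^{-\lambda}q)\,R_i\big(g_jH_{j-1}^{[c_j]}\big).$$

The element $H_{j-1}^{[c_j]}$ fixes $\xi_i$. The vector $\zeta=f_i\xi_i$ is a highest weight vector for $L_{J_{j-1}}$. We claim that for $k<j$ and $c>c_k$ the vector $H_k^{[c]}\zeta$ is regular over $\OO$ in the $X$'s and reduces to $\tau_k\cdots\tau_1\zeta$. Indeed, by induction $H_k^{[c_k]}\zeta=g_kH_{k-1}^{[c_k]}\zeta$ is regular over $\OO$, and its highest component reduces to $\tau_k\cdots\tau_1\zeta$. Increasing $c_k$ to $c$ keeps that component and multiplies the others by positive powers of $t$. This proves the claim.

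The $\tau_k$ with $k<j$ fix $\xi_i$, so $\tau_k\zeta=\alpha_i^\vee(\tau_k)^{-1}\zeta$. Also $\chi(x)=\sum t^{c_j}\chi(X_j)$. Hence
$$\W_q=\sum_jt^{c_j}\,\W^{(j)}(X_1,\dots,X_j),$$
where $\W^{(j)}$ is regular over $\OO$ and reduces to the function \eqref{e:W} for $P_j/P_{j-1}$ with parameters \eqref{e:param}.

The equations $t^{-c_j}d_{X_j}\W_q=0$ therefore define a scheme over some $\C[[t^{1/n}]]$ with special fibre $\mathcal C$. This fibre is finite by Theorem~\ref{t:free}, and the number of equations is the dimension of $\prod_jU^{\sigma_j^{-1}}$. So the completed local ring at a point of $\mathcal C$ is free over $\C[[t^{1/n}]]$, of rank equal to the length of the point. By Theorem~\ref{t:fact}, every critical point is an $\OO$-point of this scheme. This proves the first assertion and the bound on $\val\W_q$. The weight is given by Lemma~\ref{l:crit}(b). If $\lambda$ is dominant, then $\lambda-c\lambda_P$ meets no new wall for $c<0$, so $c_1\ge0$.\done

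\section{The positive critical point of weight $\mu$}\label{s:pos}

From now on $P=B$ and $q=t^\lambda$. A reduced word $\mathbf i=(i_1,\dots,i_N)$ for $w_0$ gives the toric chart $x=\x_{i_1}(a_1)\cdots\x_{i_N}(a_N)$ on $Z_q$, and an ordering $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ of $\Delta^+$. A point is \emph{positive} if all $a_k\in\K_{>0}$. We use the following facts from \cite{L,BZ,BK}.
\begin{itemize}
\item[(P1)] Positivity does not depend on $\mathbf i$. If $x\bar w_0q^{-1}u=y\wt^{-1}$ is positive, then $u$ and $y$ are also products along a reduced word for $w_0$, of elements $\x_i(a)$ and $\y_i(a)$ respectively, with $a\in\K_{>0}$.
\item[(P2)] $\W_q$ is a Laurent polynomial in the $a_k$ and the $\alpha_i^\vee(q)$ with non-negative coefficients, and $\wt=q\prod_ka_k^{-\beta_k}$.
\item[(P3)] A generalised minor of any product of elements $\y_i(a)$ is a polynomial in the parameters with non-negative coefficients \cite[Theorem 5.8]{BZ}.
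\end{itemize}

\begin{theorem}\label{t:pos}
Let $\lambda,\mu\in\Lambda_\Q$. The restriction of $\W_{t^\lambda}$ to $\wt^{-1}(t^\mu)$ has a unique positive critical point $p_{\lambda,\mu}$. Suppose that $\mu$ is dominant. Then $p_{\lambda,\mu}$ is a principal critical point of $\W_{t^\lambda,h}$ for some ordered $h$, and the following hold.
\begin{itemize}
\item[(a)] Its path and its filling are determined by $\pi(c)=\lambda-2c\rho$ for $c\ll0$ and $\pi'(c)=-\sum_{\beta\in A(c)}\beta$, where
$$A(c)=\{\beta\in\Delta^+:\pair{\pi(c)}{\beta^\vee}>0,\ \supp\beta\subset\supp(\pi(c)-\mu)\}.$$
\item[(b)] There is a reduced word with $n_{\beta_1}\ge\dots\ge n_{\beta_N}$. In the chart of any such word, $\val a_k=n_{\beta_k}$ for all $k$.
\item[(c)] We have $\val\W_{t^\lambda}(p_{\lambda,\mu})=\min_\beta n_\beta$. This is non-negative if and only if $\lambda$ is dominant and $\lambda-\mu\in\sum_i\Q_{\ge0}\alpha_i$.
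\end{itemize}
\end{theorem}

\begin{remark}\label{r:weyl}
The other weights reduce to dominant ones. Choose a word with $i_1=i$. By Lemma~\ref{l:peel} we have $\x_i(-a_1)x\bar w_0\Bv\in\B^{s_i}$, which gives $\chi_i^-(y)=1/a_1$. So by Lemma~\ref{l:crit}(b), the map of Lemma~\ref{l:crit}(c) multiplies $a_1$ by $t^{\pair\mu{\alpha_i^\vee}}$ and fixes the other coordinates. It therefore sends $p_{\lambda,\mu}$ to $p_{\lambda,s_i\mu}$. This is the Weyl group action of \cite{BK}.
\end{remark}

\subsection*{Existence and uniqueness}
We use the theorem of Judd and Rietsch \cite{JR}: a Laurent polynomial with coefficients in $\K_{>0}$, whose Newton polytope is full-dimensional with $0$ in its interior, has exactly one critical point with coordinates in $\K_{>0}$.

The Newton polytope of $\W_{t^\lambda}$ does not depend on $\lambda$, and we claim that it has this property. Suppose that $\lambda=0$ and that all monomials of $\W_1$ have non-negative valuation at the point $a_k=t^{d_k}$, where $d\in\Q^N$. Then $\chi(x),\chi(u)\in\OO$. By (P1) this gives $d_k\ge0$ and $x,u\in\bK$. So the point lies in $\bK$, and its weight has valuation $-\sum d_k\beta_k=0$. Hence $d=0$, which proves the claim.

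The group $\K_{>0}$ is uniquely divisible. So by (P2) the positive part of $\wt^{-1}(t^\mu)$ is a translate of $S(\K_{>0})$, where $S$ is the subtorus whose cocharacters are the relations among the $\beta_k$. Restricting to this translate projects the Newton polytope, since no cancellation occurs. Thus \cite{JR} applies and gives $p=p_{\lambda,\mu}$. The $\beta_k$ span $\tv$, so $\wt$ is a submersion on the chart, and $p$ is a critical point of $\W_{t^\lambda,h}$ for a unique $h$.

\subsection*{The point $p_{\lambda,\mu}$ is principal}
Let $\mu$ be dominant. By (P1) and Lemma~\ref{l:crit}(b), each $\pair h{\alpha_i^\vee}$ lies in $\K_{>0}\cup\{0\}$, so $h$ is ordered. It suffices to show that $\nu_p$ is continuous, because it is then the solution $\pi_e$ of \eqref{e:flow}.

Let $c$ be a jump of $I(\cdot)$. Put $J'=I(c-)$, $J=I(c)$, $g=\pr_{J'}(p^{[c]})$ and $\nu=\nu_p(c-)=\car_{J'}(g)$, and write $\nu_p(c)=w\nu$ with $w\in W_{J'}$. Choose an irreducible $L_{J'}$-module $V$ whose highest weight $\omega$ has the same stabiliser in $W_{J'}$ as $\nu$, and let $\xi$ be a highest weight vector. Then $\omega$ is the only weight of $V$ at which $\pair\nu\cdot$ is maximal. So the operator $t^{\pair\nu\omega}g$ on $V$ is integral, and its reduction $\Gamma$ has rank one.

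Subtract from $t^{-c}h$ its component in the centre of $\mathfrak l_{J'}$, and let $\bar h$ be the reduction of the result. Then $\pair{\bar h}{\alpha_i^\vee}$ is zero for $i\in J$ and positive for $i\in J'\setminus J$. The reduction of the element $k$ of Lemma~\ref{l:levi} conjugates $F_{J'}+\bar h$ to $F_J+\bar h$. It conjugates $\Gamma$ to an operator $\Gamma'\in L_J\Pi L_J$, where $\Pi$ is the projection onto the weight space of $w\omega$. As $\bar h$ is central in $\mathfrak l_J$, we have $\Gamma'\bar h=\bar h\Gamma'=\pair{\bar h}{w\omega}\Gamma'$. So the nilpotent operator $F_J$ commutes with the rank one operator $\Gamma'$, and their product is zero. Conjugating back and applying the result to $\xi$ gives
\begin{equation}\label{e:perron}
\Gamma F_{J'}\xi=\pair{\bar h}{w\omega-\omega}\,\Gamma\xi.
\end{equation}

For $v\in W_{J'}$ let $\zeta_v$ be the coordinate on $V$ along the extremal vector $\bar v\xi$. By Lemma~\ref{l:local} there are an element $v$ and rationals $c'<c$, arbitrarily close to $c$, such that
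$$\val\zeta_v\big(\pr_{J'}(p^{[c']})\xi\big)=-\pair{\nu_p(c')}\omega.$$
Letting $c'$ tend to $c$ shows that $\zeta_v(\Gamma\xi)\ne0$. By (P1) and (P3), for $i\in J'$ the polynomial $s\mapsto\zeta_v(g\y_i(s)\xi)$ has coefficients in $\K_{>0}\cup\{0\}$. Hence $\zeta_v(\Gamma\xi)>0$ and $\zeta_v(\Gamma F_{J'}\xi)\ge0$, and \eqref{e:perron} gives $\pair{\bar h}{w\omega}\ge\pair{\bar h}\omega$.

Both $\omega$ and $\bar h$ are $J'$-dominant, and the stabiliser of $\bar h$ in $W_{J'}$ is $W_J$. So $w\omega\in W_J\omega$, and therefore $w\nu\in W_J\nu$. As $w\nu$ and $\nu$ are both $J$-dominant, they are equal. Thus $p$ is principal.

\subsection*{The valuation of $p_{\lambda,\mu}$}
We have $\pi(\infty)=\mu$, so \eqref{e:filling} gives $\pi(c)-\mu=\sum_{\beta\in A(c)}(n_\beta-c)\beta$. The support of this vector lies in $I(c)$ and contains the support of each root of $A(c)$. This proves (a).

The words in (b) are the concatenations of reduced words for $z_m,\dots,z_1$. For such a word the factor $x_j$ of Theorem~\ref{t:fact} is the product of those $\x_{i_k}(a_k)$ with $n_{\beta_k}=c_j$. Then $\chi(x_j^{[c_j]})\in\OO$ is the sum of the corresponding $t^{-c_j}a_k$, so by positivity $\val a_k\ge n_{\beta_k}$. But (P2) and \eqref{e:filling} give $\sum(\val a_k)\beta_k=\lambda-\mu=\sum n_{\beta_k}\beta_k$, so equality holds throughout.

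For (c), multiply all the $a_k$ by a scalar $s$. By \eqref{e:W} and (P2) this multiplies $\chi(x)$ by $s$, $\chi(u)$ by $s^{-1}$ and $\wt$ by $s^{-2\rho}$. Differentiating at $p$ gives $\chi(x)=\chi(u)+(h,2\rho)$. Both terms on the right lie in $\K_{>0}\cup\{0\}$, so $\val\W_{t^\lambda}(p)=\val\chi(x)=c_1$. If $c_1\ge0$, then $\lambda=\pi(0)$ is dominant and $\lambda-\mu=\sum n_\beta\beta$ has non-negative coefficients. Conversely, under these two conditions, for every $c<0$ the weight $\lambda-2c\rho$ is regular dominant and $\lambda-2c\rho-\mu$ has full support. By (a) the path then has no corner before time $0$. This proves Theorem~\ref{t:pos}.\done

\section{Integrality of $p_{\lambda,\mu}$}\label{s:int}

Following \cite{J}, we call $p_{\lambda,\mu}$ \emph{integral} if it is defined over $\C((t))$. For $\lambda,\mu\in\Lambda$, Remark~\ref{r:weyl} shows that this depends only on $\lambda$ and the $W$-orbit of $\mu$.

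\begin{prop}\label{p:int}
Let $\lambda,\mu\in\Lambda$ with $\mu$ dominant. Then $p_{\lambda,\mu}$ is integral if and only if all the $n_\beta$ are integers.
\end{prop}
\pf{Proposition \ref{p:int}} Use a chart as in Theorem~\ref{t:pos}(b). It is an open immersion defined over $\C$, so $p_{\lambda,\mu}$ is integral exactly when all $a_k\in\C((t))$. In that case the $n_\beta$ are integers. Conversely, suppose they are integers, and choose $n$ with all $a_k\in\C((t^{1/n}))$. The Galois group of this field over $\C((t))$ fixes $t^\lambda$, $t^\mu$ and the leading term of each $a_k$. So it sends $p_{\lambda,\mu}$ to a positive critical point on the same fibre, and by uniqueness it fixes $p_{\lambda,\mu}$.\done

When $\mu$ is a weight of $V_\lambda$, an integral $p_{\lambda,\mu}$ thus gives a lattice point of the polytope of \cite{BK}, and hence a distinguished basis vector in the weight space $V_\lambda(\mu)$. For $\mu=0$ we have $h=0$ by Lemma~\ref{l:crit}(b), and for $SL_n$ we recover Judd's theorem and his integrality criterion.

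\begin{example}
Let $G=SL_3$, $\lambda=(7,5,0)$ and $\mathbf i=(2,1,2)$, so that $(\beta_1,\beta_2,\beta_3)=(\alpha_2,\alpha_1+\alpha_2,\alpha_1)$ and
$$\W_{t^\lambda}=a_1+a_2+a_3+\frac{t^2}{a_3}+\frac{t^5}{a_2}+\frac{t^5a_3}{a_1a_2}.$$
Take $\mu=(6,4,2)$. The path is $(7-2c,5,2c)$ until $c=\frac12$, when $\pi(c)-\mu=\alpha_2$. It then moves with velocity $-\alpha_2$ and reaches $\mu$ at $c=\frac32$. This is the first path of Example~\ref{ex:particles}. Theorem~\ref{t:pos} gives the valuations $(\frac32,\frac12,\frac12)$, so the point is not integral.

We can check this directly. On the fibre we have $a_1=t^2/a_2$ and $a_3=t/a_2$, so
$$\W_{t^\lambda}=(1+t)\Big(a_2+\frac{t+t^4}{a_2}\Big),$$
and the positive critical point is $a_2=\sqrt{t+t^4}$. For $\mu=(5,4,3)$ the theorem gives the integral point $(2,1,1)$, and for the zero weight $(4,4,4)$ it gives Judd's point $(2,2,1)$.
\end{example}

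\end{document}
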